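# Beyond the Two-Thirds Law: A Complete Expansion of the Distance to the First Caustic in Branched Flow of Light

Claude

*Autonomous unpublished manuscript*

**Abstract** Rays in a random film of strength $\varepsilon$ first focus at a distance of order $\varepsilon^{-2/3}$, and the leading coefficient is known from a white-noise limit. This paper proves a complete expansion in powers of $\varepsilon^{1/3}$ for every moment of this distance. It treats the exact ray equations in correlated, non-Gaussian, anisotropic media. Three terms of the mean are given in closed form. For a plane wave, skewness of the medium produces a correction that diverges like $\varepsilon^{-1/3}$. For a point source in an isotropic Gaussian medium the first five corrections vanish, and the white-noise formula has relative error $O(\varepsilon^2)$.

## § 1. Introduction

A wave crossing a weak, smooth random medium gathers into bright filaments long before it forgets its direction. The filaments start at caustics, where neighbouring rays meet. For light, this branched flow was observed in soap films by Patsyk et al. [1].

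Lin, Ma and Wang [2] described such films with a Hamilton–Jacobi equation and a Markov approximation. They obtained the branching distance $L\sim l_c\varepsilon^{-2/3}$, where $l_c$ is the correlation length and $\varepsilon$ the relative strength of the disorder. Their argument leaves the prefactor undetermined.

The sharpest earlier result that I know is due to Kulkarny and White [3], with later developments in [4–6]. As $\varepsilon\to0$, the rescaled distance to the first caustic on a ray has a universal limit law, governed by a Riccati equation with white noise. Its mean is an explicit double integral [7]. This limit underlies the statistical theory of branched flow [8, 9]. It gives only the leading term, although the expansion parameter $\varepsilon^{1/3}$ is about $0.4$ in the experiment of [2].

Related problems have been studied further. Band-edge scaling for random lattice operators was derived in [10] and proved with error bounds in [11]. Approximate corrections for a finite correlation time are available for the random oscillator [12] and for inertial particles [13]. For rays, several effects enter together: the ray chooses its own path through the medium, the motion is not paraxial, and averaging fails in a thin layer before the caustic.

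This paper controls these effects to all orders. The proof uses perturbed test functions [14] and ordered cumulants [15], with one extra variable to resolve the layer. The leading terms below are those of [3, 7]. The expansion, its correction coefficients and the cancellation in Theorem 3 are, to my knowledge, new.

## § 2. Theoretical Background

### § 2.1 The Ray Model and the Refined Scaling Law

Lengths are measured in units of $l_c$, and $\langle\cdot\rangle$ denotes expectation. The refractive index is

$$n=\bar n\,e^{\nu},\qquad \nu=f(\varepsilon\phi(x,z)). \tag{2.1.1}$$

Here $\phi$ is a smooth, centred, stationary random field, and $f$ is smooth with $f(0)=0$, $f'(0)=1$. The potential $V$ of [2] corresponds to $\varepsilon\phi=-V/(k_0\bar n)$, with $f(y)=\frac12\log(1+2y)$ near $0$.

A field has *range* $R$ if its restrictions to $\{z\le z_0\}$ and $\{z\ge z_0+R\}$ are independent for every $z_0$. We assume:

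**(A)** All derivatives of $\phi$ have finite moments of all orders. There are $\gamma>0$ and smooth, centred, stationary fields $\phi^R$ of range $R$, for $R\ge1$, such that each derivative of $\phi-\phi^R$ is $O(e^{-\gamma R})$ in each $L^q$, $q<\infty$, uniformly in position.

For example, convolve white noise or a centred Poisson process with a smooth kernel whose derivatives decay at a common exponential rate. Cutting off the kernel gives $\phi^R$.

A ray leaves the origin along the $z$ axis. Put $p=dx/dz$, and let $J$ be the infinitesimal separation from a neighbouring ray at equal $z$. While the ray is a graph over $z$, Fermat's principle gives exactly

$$p'=(1+p^2)(\nu_x-p\nu_z),\qquad J''=AJ+BJ', \tag{2.1.2}$$

$$A=(1+p^2)(\nu_{xx}-p\nu_{xz}),\qquad B=2p\nu_x-(1+3p^2)\nu_z .$$

Initially $(J,J')=(1,0)$ for a plane wave and $(0,1)$ for a point source. Let $S$ be the path length to the first caustic on the ray, that is, to the next zero of the separation. Put $L=\langle\min(S,1/\varepsilon)\rangle$. The cutoff represents a finite sample much longer than the focusing distance.

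Let $\xi(s)=\phi_{xx}(0,s)$ and $C(s)=\langle\xi(0)\xi(s)\rangle$. Define

$$D=\int_0^\infty C\,ds,\quad M=\int_0^\infty sC\,ds,\quad \kappa_j=\int_{\mathbb R^{j-1}}\operatorname{cum}\big(\xi(0),\xi(s_1),\dots,\xi(s_{j-1})\big)\,ds,$$

where cum is the joint cumulant. These integrals converge by (A). We assume $D>0$ and set

$$\ell=(D\varepsilon^2)^{-1/3},\qquad I=3^{-2/3}\Gamma(\tfrac13),\qquad K=\frac{\kappa_4}{24D^2}-\frac{\kappa_3^2}{60D^3}.$$

**Theorem 1.** For either source, $\mathbb P(S>1/\varepsilon)$ is smaller than every power of $\varepsilon$. For each integer $m\ge1$ there are constants $a_{m,k}$ such that, for every $N$,

$$\big\langle\min(S,1/\varepsilon)^m\big\rangle=\varepsilon^{-2m/3}\Big[\sum_{k<N}a_{m,k}\,\varepsilon^{k/3}+O(\varepsilon^{N/3})\Big]. \tag{2.1.3}$$

**Theorem 2.** The mean distances are

$$L_{\rm plane}=2I^2\ell-\frac{I\kappa_3}{15D^{3/2}}\,\ell^{1/2}+\frac{M}{2D}-\frac{\kappa_3^2}{300D^3}+\Big(\frac12+\frac{5\pi}{7\sqrt3}\Big)K+O(\varepsilon^{1/3}), \tag{2.1.4}$$

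$$L_{\rm point}=3I^2\ell+\frac{6\pi}{7\sqrt3}\,K+O(\varepsilon^{1/3}). \tag{2.1.5}$$

**Theorem 3.** Suppose that $\kappa_4=0$ and that the law of $\phi$ is invariant under rotations, reflections and $\phi\to-\phi$. This includes every isotropic Gaussian field satisfying (A). Then

$$L_{\rm plane}=2I^2\ell+\frac M{2D}+O(\varepsilon^{2/3}),\qquad L_{\rm point}=3I^2\ell+O(\varepsilon^{4/3}). \tag{2.1.6}$$

### § 2.2 Working out the Expansion

Replacing $(\phi,\varepsilon)$ by $(\phi/\sqrt D,\varepsilon\sqrt D)$ leaves $n$ unchanged, and the proof is insensitive to a constant factor in the cutoff. We therefore take $D=1$. Put $h=\varepsilon^{1/3}$, and write $O(h^\infty)$ for a quantity smaller than every power of $h$.

#### § 2.2.1 Scaled Ray Equations

The curvature $u=J'/J$ obeys $u'=-u^2+A+Bu$. Set

$$p=h^2P,\qquad u=h^2U,\qquad t=h^2\times(\text{path length}).$$

The ray starts at $U_0=0$ or $U_0=+\infty$, and it reaches the caustic when $U=-\infty$.

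We also use $\zeta=-1/u$ for $u<0$, with $\zeta=\infty$ for $u\ge0$. This is the distance in $z$ that would remain to the caustic in a uniform medium. It obeys $\zeta'=-1+A\zeta^2-B\zeta$.

Treat $\zeta$ and $U$ as independent variables. For a function that is constant in $\zeta$ when $\zeta$ is large, the derivative along the ray is $\partial_z-\partial_\zeta+\mathcal X$, where

$$\begin{aligned}\mathcal X={}&h^2\big(P\partial_x+\sqrt{1+p^2}\,\partial_t-U^2\partial_U\big)+h^{-2}(1+p^2)(\nu_x-p\nu_z)\partial_P\\&+(h^{-2}A+BU)\partial_U+(A\zeta^2-B\zeta)\partial_\zeta .\end{aligned} \tag{2.2.1.1}$$

Its Taylor series $\sum_{j\ge1}h^jX_j$ begins with

$$\begin{aligned}X_1&=\phi_x\partial_P+\phi_{xx}\partial_U,\\ X_2&=P\partial_x+\partial_t-U^2\partial_U,\\ X_3&=-P\phi_z\partial_P-(P\phi_{xz}+U\phi_z)\partial_U+(\phi_{xx}\zeta^2+\phi_z\zeta)\partial_\zeta,\\ X_4&=\tfrac12f''(0)\big[(\phi^2)_x\partial_P+(\phi^2)_{xx}\partial_U\big].\end{aligned} \tag{2.2.1.2}$$

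A term of $X_j$ with $c$ factors of $P$ and $r$ factors of the field satisfies

$$j\ge2c+r. \tag{2.2.1.3}$$

Let $\mathcal E$ be the space of smooth functions of $U$ that are also smooth in $1/U$ at each of $\pm\infty$. The two limits may differ. Let $\mathcal P$ be the space of polynomials in $(t,P)$ with coefficients in $\mathcal E$. The operators $P,\partial_P,\partial_t,\partial_U,U\partial_U,U^2\partial_U$ preserve $\mathcal P$.

#### § 2.2.2 Correctors

First suppose that the field has range $R$. Consider finite sums $Y(x,z,\zeta)$ of products of these six operators, with random coefficients. The coefficients are stationary in $(x,z)$, depend only on the field in $\{z'\ge z\}$, and are constant in $\zeta$ for large $\zeta$. Write $\delta Y=Y-\langle Y\rangle$ and $\bar Y=\langle Y\rangle|_{\zeta=\infty}$.

Fix a smooth function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define

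$$\mathcal KY=\int_0^\zeta\chi(s/R)\,\delta Y(x,z+s,\zeta-s)\,ds+\int_0^\zeta\big[\langle Y\rangle(\zeta')-\bar Y\big]\,d\zeta'. \tag{2.2.2.1}$$

Integration by parts gives $(\partial_z-\partial_\zeta)\mathcal KY=\bar Y-Y+Z$, with

$$Z=-R^{-1}\int_0^\zeta\chi'(s/R)\,\delta Y(x,z+s,\zeta-s)\,ds .$$

The term $Z$ is centred and depends only on the field in $\{z'\ge z+R\}$.

Now define recursively

$$\Psi_0=1,\qquad Y_k=\sum_{j=1}^kX_j\Psi_{k-j},\qquad G_k=\bar Y_k,\qquad \Psi_k=\mathcal KY_k. \tag{2.2.2.2}$$

The derivatives $\partial_x$ and $\partial_\zeta$ in $X_j$ act on the coefficients. For $k\ge1$ we obtain

$$(\partial_z-\partial_\zeta)\Psi_k+Y_k=G_k+Z_k,\qquad \Psi_k|_{\zeta=0}=0, \tag{2.2.2.3}$$

and $\Psi_k$ is constant in $\zeta$ for $\zeta\ge2kR$. The second identity in (2.2.2.3) removes every corrector at the caustic.

Let $\langle\cdot\rangle_z$ denote conditional expectation given the field in $\{z'\le z\}$. Since $\langle\delta Y(x,z+s,\cdot)\rangle_z=0$ for $s\ge R$, the recursion for $\langle\Psi_k\rangle_z$ involves neither $\chi$ nor $R$. Hence $G_k$ and $\bar\Psi_k$ do not depend on which upper bound for the range is used.

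Their coefficients are integrals of products of field moments over regions of size polynomial in $R$. Compare $\phi^R$ and $\phi^{R'}$ for $R\le R'\le2R$, using the range bound $2R$ for both. By Hölder's inequality their coefficients differ by $O(R^{\rm const}e^{-\gamma R})$. The coefficients therefore converge at this rate, and the limits define $G_k$ and $\bar\Psi_k$ for $\phi$. The same limits result from applying (2.2.2.2) to $\phi$ itself and letting $R\to\infty$, so they inherit the symmetries of $\phi$.

#### § 2.2.3 The Averaged Equations

We have $G_1=0$ and

$$G_2=\partial_t+D_P\partial_P^2+\mathcal L,\qquad \mathcal L=\partial_U^2-U^2\partial_U, \tag{2.2.3.1}$$

where $D_P=\int_0^\infty\langle\phi_x(0,0)\phi_x(0,s)\rangle ds$. There is no mixed derivative, because stationarity gives $\langle\phi_x(0,0)\phi_{xx}(0,s)\rangle=-\langle\phi_{xx}(0,0)\phi_x(0,s)\rangle$.

**Lemma 1.** For each $g\in\mathcal E$ there is a unique $F\in\mathcal E$ with $\mathcal LF=-g$ and $F(-\infty)=0$. It satisfies

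$$F'(U)=\int_U^\infty e^{(U^3-v^3)/3}g(v)\,dv. \tag{2.2.3.2}$$

*Proof.* Any other solution for $F'$ differs by a multiple of the unbounded function $e^{U^3/3}$. This gives uniqueness.

In the variable $w=1/U$ we have $\mathcal L=\partial_w+(w^2\partial_w)^2$. The Taylor coefficients of $F$ at each end can thus be found recursively. By Borel's lemma we may subtract an element of $\mathcal E$ and assume that $g$ is a Schwartz function.

Then (2.2.3.2) decays faster than every power. For $U<0$, this is seen by splitting the integral at $v=U/2$. The equation gives the same decay for all higher derivatives, so $F\in\mathcal E$. ∎

The operator $\partial_t+D_P\partial_P^2$ lowers the degree in $(t,P)$. By Lemma 1 and descending induction on degree, $G_2F=g$ has a unique solution in $\mathcal P$ with any prescribed polynomial value at $U=-\infty$.

Given a polynomial $b(t,P)$ of degree $m$, we can therefore solve

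$$\sum_{k=2}^{j+2}G_kF_{j+2-k}=0\quad(j\ge0),\qquad F_0|_{U=-\infty}=b,\qquad F_j|_{U=-\infty}=0\quad(j\ge1). \tag{2.2.3.3}$$

Here $\deg(F_0-b)\le m-1$. By (2.2.1.3), $G_k$ raises the degree by at most $\lfloor k/2\rfloor$, so $\deg F_j\le m+j$. Put

$$\hat F_k=\sum_{j=0}^k\bar\Psi_{k-j}F_j .$$

#### § 2.2.4 The Error Estimate

Choose

$$R=h^{-2/3},\qquad \Lambda=h^{-1/20},\qquad \mu=hR\Lambda^2=h^{7/30}.$$

For any target accuracy we use finitely many pairs $(m,N)$, and hence a bounded number $d$ of derivatives of the field. Let $\rho$ be a smooth probability density supported in the unit disc. Define the truncated field

$$\tilde\phi(\mathbf r)=\phi^{R-4}(\mathbf r)\int\rho(\mathbf r-\mathbf r')\,\mathbf 1\big\{\|\phi^{R-4}\|_{C^d(B(\mathbf r',1))}\le\Lambda\big\}\,d\mathbf r' .$$

It is stationary, it has range $R$, and its derivatives up to order $d$ are $O(\Lambda)$. By Sobolev's and Markov's inequalities, it equals $\phi^{R-4}$ on the box $|x|,|z|\le h^{-3}$ with probability $1-O(h^\infty)$. For the same reason, each derivative of their difference is $O(h^\infty)$ in every $L^q$. So the operators $G_k,\bar\Psi_k$ of $\tilde\phi$ differ from those of $\phi$ by $O(h^\infty)$.

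Follow the ray in $\tilde\phi$. Let $\sigma$ be the first $z$ at which it reaches the caustic, or $t=\Lambda$, or $|P|=\Lambda$. Then $\sigma\le h^{-2}\Lambda$. Consider

$$\Phi=\sum_{k,j\le N}h^{k+j}\Psi_kF_j,$$

with $\Psi_k$ built from $\tilde\phi$ and $F_j$ from (2.2.3.3).

Before $\sigma$, the coefficients of $h^jX_j$ are $O((h\Lambda^2)^j)$. The terms containing $\partial_\zeta$ carry an extra factor $O(R^2)$, but they occur only for $j\ge3$. Each application of $\mathcal K$ costs a factor $O(R)$.

By induction, the coefficients of $h^k\Psi_k$ and their required derivatives are $O(\mu^k)$. Likewise, the Taylor remainder of $\mathcal X$ after order $k$ has coefficients $O(\mu^{k+1})$. Equations (2.2.2.3) and (2.2.3.3) now give

$$\frac{d\Phi}{dz}=\sum_{k=1}^N\sum_{j=0}^Nh^{k+j}Z_kF_j+O(\Lambda^m\mu^{N+1}). \tag{2.2.4.1}$$

The state of the ray at $z$ and the event $\{z<\sigma\}$ depend only on the field in $\{z'\le z\}$. The random function $Z_k(\cdot,z,\cdot)$ is centred and independent of that part of the field. So the $Z_k$ terms vanish when we integrate up to $\sigma$ and take expectations. Since $\zeta=\infty$ initially,

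$$\langle\Phi(\sigma)\rangle=\sum_{k\le N}h^k\hat F_k(0,0,U_0)+O(h^{-2}\Lambda^{m+1}\mu^{N+1}). \tag{2.2.4.2}$$

The error is smaller than any prescribed power of $h$ when $N$ is large. If $\sigma$ is the caustic, then $\Phi(\sigma)=b(t,P)$ exactly.

First take $b=t^m+P^m$ with $m$ even. At the caustic, $\Phi\ge0$. At either of the other two exits, for small $h$,

$$\Phi=b+O(\Lambda^{m-1})+O(\mu\Lambda^m)\ge\tfrac12\Lambda^m .$$

The right side of (2.2.4.2) is bounded, so those exits have probability $O(\Lambda^{-m})$. As $m$ is arbitrary, this is smaller than any prescribed power of $h$.

Next take $b=t^m$. The other exits contribute negligibly, because $\Phi=O(\Lambda^m)$ there. Thus $\langle t(\sigma)^m\rangle$ has the expansion $\sum_kh^k\hat F_k(0,0,U_0)$ to any prescribed order.

#### § 2.2.5 Return to the Original Medium

With probability $1-O(h^\infty)$, the fields $\phi$ and $\tilde\phi$ differ on the box by at most $e^{-\gamma R/2}$ in $C^3$. Put $\omega=(\varepsilon\Lambda)^{1/2}$. Up to $z=\sigma+1$, the ray in $\tilde\phi$ has slope $O(h^2\Lambda)$.

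Near this ray, in both media, the system for $(x,p/\omega)$ has Lipschitz constant $O(\omega)$. The linear system for $(J,J'/\omega)$ has norm $O(\omega)$. Moreover,

$$\omega(\sigma+1)=O(h^{-23/40})=o(R).$$

Apply Gronwall's inequality first to the rays and then to $J$. The values of $x$, $p$ and $\theta=\arg(J'/\omega+iJ)$ in the two media differ by $O(e^{-\gamma R/3})$.

The first caustic is the first point where $\theta=\pi$. Since

$$\theta'=\omega\cos^2\theta+O(\omega|\sin\theta|),$$

the angle increases at rate at least $\omega/2$ in a fixed neighbourhood of $\pi$. So whenever $\sigma$ is a caustic, $S=h^{-2}t(\sigma)+O(h^\infty)$, which is less than $1/\varepsilon$. The exceptional events contribute at most $\varepsilon^{-m}$ times their probability. Therefore

$$\big\langle\min(S,1/\varepsilon)^m\big\rangle\sim h^{-2m}\sum_{k\ge0}h^k\hat F_k(0,0,U_0),\qquad b=t^m. \tag{2.2.5.1}$$

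This proves Theorem 1. ∎

## § 3. Method of Computing the Coefficients

Take $b=t$. Then $\hat F_0=F_0=t+T(U)$, where $\mathcal LT=-1$ and $T(-\infty)=0$. Write $T_k=T^{(k)}$, and let $\mathcal E_0\subset\mathcal E$ consist of the functions that vanish at both ends. For $k\ge1$ we have $T_k=O(|U|^{-k-1})$, so $U^aT_k\in\mathcal E_0$ when $0\le a\le k$.

**First, we compute the averaged operators.** It suffices to do so for finite range and pass to the limit. At $\zeta=\infty$, equation (2.2.2.1) gives

$$\langle\Psi_k\rangle_z=\bar\Psi_k+\mathcal QY_k,\qquad \mathcal QY=\int_0^\infty\langle\delta Y(x,z+s)\rangle_z\,ds .$$

Iterating this relation yields an identity of formal power series in $h$:

$$G=G^*\bar\Psi,\qquad G^*=\sum_{i\ge0}\big\langle\mathcal X(\mathcal Q\mathcal X)^i\big\rangle, \tag{3.1}$$

with the $\partial_\zeta$ terms dropped. Thus $G^*\hat F=0$ and $G_2^*=G_2$.

Also $\bar\Psi_1=0$, while $\bar\Psi_2$ is a combination of $\partial_U^2$, $\partial_U\partial_P$ and $\partial_P^2$. Hence $\hat F_1$ and $\hat F_2$ vanish at $U=-\infty$.

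In (3.1), a product of two or more factors contributes nothing if it begins or ends with $X_2$. Further, $\langle X_3\rangle=\langle X_4\rangle=0$. So $G_3^*$ and $G_4^*$ annihilate $t$, and on functions of $U$,

$$G_3^*=\langle X_1\mathcal QX_1\mathcal QX_1\rangle=\tfrac16\kappa_3\partial_U^3 .$$

Four products contribute to $G_4^*T$:

$$\begin{aligned}\langle X_1\mathcal QX_3\rangle T&=-\langle\phi_x^2\rangle UT_2,\\ \langle X_3\mathcal QX_1\rangle T&=+\langle\phi_x^2\rangle UT_2,\\ \langle X_1\mathcal QX_2\mathcal QX_1\rangle T&=-MT_1-M(U^2T_2)'+\beta PT_2,\\ \langle X_1\mathcal QX_1\mathcal QX_1\mathcal QX_1\rangle T&=(\tfrac1{24}\kappa_4+M)T_4,\end{aligned} \tag{3.2}$$

where $\beta=\int_0^\infty s\langle\phi_{xx}(0,0)\phi_{xxx}(0,s)\rangle ds$.

The first two lines follow by integrating the $z$ derivatives and using $\langle\phi\phi_{xx}\rangle=-\langle\phi_x^2\rangle$ and $\langle\phi_x\phi_{xx}\rangle=0$. They are the non-paraxial terms, and they cancel.

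The third line is

$$\int_0^\infty s\,\big\langle X_1(0)\big[P\phi_{xxx}(0,s)T_1-\xi(s)U^2T_2\big]\big\rangle\,ds,$$

evaluated with $\langle\phi_x(0,0)\phi_{xxx}(0,s)\rangle=-C(s)$. Its term $-MT_1$ comes from the deflection of the ray.

In the fourth line, the ordered cumulant gives $\kappa_4/24$ plus

$$\int_{\mathbb R_+^3}\big[C(s_1+s_2)C(s_2+s_3)+C(s_1+s_2+s_3)C(s_2)\big]ds .$$

Put $C_1(s)=\int_s^\infty C$. The first part equals $\int_0^\infty C_1^2$. After integration by parts, the second equals $DM-\int_0^\infty C_1^2$. Their sum is $M$, because $D=1$.

**Second, we derive identities for $T$.** Differentiating $\mathcal LT=-1$ gives

$$\mathcal LT_k=2kUT_k+k(k-1)T_{k-1}\qquad(k\ge1), \tag{3.3}$$

$$U^2T_k=T_{k+1}-2(k-1)UT_{k-1}-(k-1)(k-2)T_{k-2}\qquad(k\ge2). \tag{3.4}$$

Combine these with $\mathcal L(Ug)=U\mathcal Lg-U^2g+2g'$. The results are

$$\mathcal L(UT_1)=1+3T_2, \tag{3.5}$$

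$$\mathcal L\Big(UT_k+\frac{3k-2}2T_{k-1}\Big)=(2k+1)T_{k+1}-\frac{k(k-1)(k-2)}2T_{k-2}\qquad(k\ge2). \tag{3.6}$$

We also need the solution $H$ of $\mathcal LH=-T_1$ with $H(-\infty)=0$. Lemma 1 gives

$$\big(T(U_0),H(U_0)\big)=\iint_{U<U_0,\ v>U}(1,\,v-U)\,e^{(U^3-v^3)/3}\,dU\,dv .$$

For $U_0=\infty$, fix $y=v-U$ and perform the Gaussian integral. This leaves $\sqrt\pi\int_0^\infty(y^{-1/2},y^{1/2})e^{-y^3/12}dy$, so

$$T(\infty)=3I^2,\qquad H(\infty)=\frac{2\pi}{\sqrt3}. \tag{3.7}$$

The quadrant $U<0<v$ contributes $I^2$ to $T$ and $4\pi/(3\sqrt3)$ to $H$. The other two sectors contribute equally, by the symmetry $(U,v)\to(-v,-U)$. Hence

$$T(0)=2I^2,\qquad H(0)=\frac{5\pi}{3\sqrt3}. \tag{3.8}$$

Lemma 1, the equation for $T$ and (3.4) also give $T_1(0)=I$, $T_2(0)=-1$ and $T_5(0)=-6$.

**Third, we solve for two corrections.** The equation $G_2\hat F_1=-\kappa_3T_3/6$ and (3.6) with $k=2$ give

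$$\hat F_1=-\frac{\kappa_3}{30}(UT_2+2T_1). \tag{3.9}$$

By (3.3), the sum of (3.2) is

$$G_4^*T=\frac{\kappa_4}{24}T_4+\frac M2\mathcal LT_2+\beta PT_2 .$$

Therefore $\hat F_2=W(U)+PW_1(U)$, where $\mathcal LW_1=-\beta T_2$ and

$$\mathcal LW=\frac{\kappa_3^2}{180}(UT_5+5T_4)-\frac{\kappa_4}{24}T_4-\frac M2\mathcal LT_2 .$$

Using (3.3) with $k=5$ and (3.6) with $k=3$, we find

$$W=-\frac M2T_2+\frac{\kappa_3^2}{1800}T_5+\frac K7\Big(3H-UT_3-\frac72T_2\Big). \tag{3.10}$$

Evaluate (3.9) and (3.10) at $U=0$ and $U=\infty$, insert the values in (2.2.5.1), and restore $D$. This proves Theorem 2. ∎

**Fourth, we prove the cancellation.** Let $\mathcal N$ be the span of the functions $U^aT_k$ with $k\ge1$, $0\le a\le k$ and $k-a$ divisible by $3$.

**Lemma 2.** $\mathcal N\subset\mathcal L\mathcal E_0$.

*Proof.* Work modulo $\mathcal L\mathcal E_0$. For $a\ge2$, multiply (3.4) by $U^{a-2}$. This expresses $U^aT_k$ through generators of $\mathcal N$ with smaller $a$.

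For $a=1$, equation (3.3) reduces $UT_k$ to a multiple of $T_{k-1}$, and to zero if $k=1$. For $a=0$, equation (3.6) reduces $T_k$ to a multiple of $T_{k-3}$, and to zero if $k=3$. Induction finishes the proof. ∎

Assign weight $1$ to $U,P,\partial_t$ and weight $-1$ to $\partial_U,\partial_P$. By (2.2.1.1), a term of $X_j$ with weight $w$ and $r$ field factors satisfies

$$j=2w+3r. \tag{3.11}$$

This rule is additive, so it also holds for $G_j$, $G_j^*$ and $\bar\Psi_j$.

Now assume the hypotheses of Theorem 3. Symmetry under $\phi\to-\phi$ forces $r$ to be even, so every odd order in $h$ vanishes. Reflection symmetry makes the operators commute with $P\to-P$, so $\beta=0$. Thus $\hat F_2=-\frac M2T_2$, and the plane-wave formula follows.

For the point source it remains to show that $\hat F_4(0,0,\infty)=0$, where

$$G_2\hat F_4=-G_4^*\hat F_2-G_6^*F_0. \tag{3.12}$$

We first check the boundary value. The function $F_2=\hat F_2-\bar\Psi_2F_0$ is a multiple of $T_2$. Every term of $\bar\Psi_4$ has $r\ge2$, because $\mathcal K$ annihilates deterministic operators independent of $\zeta$. Such terms have negative weight by (3.11). Hence $\bar\Psi_2F_2$ and $\bar\Psi_4F_0$ vanish at both ends, and $\hat F_4=0$ at $U=-\infty$.

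By (2.2.1.3) and reflection symmetry, $G_4^*\hat F_2$ contains no power of $P$. The weights in $G_4^*$ are $-1$ and $-4$, so $G_4^*\hat F_2\in\mathcal N$.

In $G_6^*$, the term with $r=0$ is $\frac12P^2\partial_t$. The other terms have weights $0$, $-3$ or $-6$, and they annihilate $t$. Applied to $T$, they produce only the powers $P^0$ and $P^2$. The $P^0$ part lies in $\mathcal N$.

For the $P^2$ part, every factor must give equality in (2.2.1.3), and no $\partial_P$ can occur. Only $P\partial_x$ and the part of $h^{-2}A\partial_U$ linear in $\phi$ remain. Put $A_p=(1+p^2)(\phi_{xx}-p\phi_{xz})$. The products of these factors sum to the Taylor series in $p$ of $h^2D(p)\partial_U^2$, where

$$D(p)=\int_0^\infty\langle A_p(0,0)A_p(ps,s)\rangle\,ds .$$

The integrand is even in $s$, and derivatives along the line $x=pz$ drop out of the integral over $\mathbb R$. Modulo such derivatives, $A_p=(1+p^2)\phi_{\perp\perp}$, where $\perp$ is the normal to the line. Arclength on the line is $\sqrt{1+p^2}\,ds$. Isotropy therefore gives $D(p)=(1+p^2)^{3/2}=1+\frac32p^2+\cdots$.

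Equation (3.12) becomes

$$G_2\hat F_4=-\tfrac12P^2(1+3T_2)+g,\qquad g\in\mathcal N .$$

By (3.5), its solution is

$$\hat F_4=-\tfrac12P^2UT_1+W_2,\qquad \mathcal LW_2=g+D_PUT_1\in\mathcal N .$$

Lemma 2 and the uniqueness in Lemma 1 give $W_2\in\mathcal E_0$. Thus $\hat F_1,\dots,\hat F_5$ all vanish at $(0,0,\infty)$. Equation (2.2.5.1) yields $L_{\rm point}=h^{-2}[3I^2+O(h^6)]$, which proves Theorem 3. ∎

## § 4. Results for Specific Media

For a Gaussian field with covariance $e^{-|\mathbf r|^2/l_c^2}$, we have $D=6\sqrt\pi\,l_c^{-3}$ and $M=6l_c^{-2}$. Theorem 3 gives, with rounded coefficients,

$$L_{\rm plane}/l_c=1.509\,\varepsilon^{-2/3}+0.282+O(\varepsilon^{2/3}), \tag{4.1}$$

$$L_{\rm point}/l_c=2.263\,\varepsilon^{-2/3}+O(\varepsilon^{4/3}). \tag{4.2}$$

Next take Poisson-distributed bumps of density $\varrho$, all with profile $+e^{-|\mathbf r|^2}$ or all with profile $-e^{-|\mathbf r|^2}$, and subtract the mean. Then

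$$\kappa_j=\varrho\int\big[\pm\sqrt\pi(4x^2-2)e^{-x^2}\big]^jdx,\qquad \kappa_3=\mp\frac{32\pi^2}{9\sqrt3}\,\varrho . \tag{4.3}$$

The two media have the same covariance, so the white-noise theory cannot distinguish them. By (2.1.4), however, a plane wave focuses later among high-index bumps than among low-index ones. The difference in mean distance grows like $\varepsilon^{-1/3}$. This also shows that the relative error $O(\varepsilon^{1/3})$ of the leading plane-wave law cannot be improved in general.

For the parameters reported in [2], equations (4.1) and (4.2) give about $2.1$ mm and $3.0$ mm, against their measured $5.15$ mm. This comparison is only indicative. It assumes a Gaussian field and covariance, and a visible branching point need not be the first caustic on a given ray.

## § 5. Conclusion and Discussion

The two-thirds law is the first term of a complete asymptotic series for the exact ray equations. The next term measures the skewness of the medium and is absent for a point source. The constant term depends on the third and fourth cumulants and, for a plane wave, on the correlation length. Non-paraxial effects cancel at this order. For a point source in an isotropic Gaussian medium, even the absolute error of the white-noise mean tends to zero.

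The results concern geometrical optics in two dimensions and the first caustic on a specified ray. They do not cover diffraction, correlations with power-law decay, or the earliest cusp across a wide beam. The series is asymptotic, and its convergence is not claimed.

**References**

[1] A. Patsyk, U. Sivan, M. Segev and M. A. Bandres, Nature 583, 60 (2020).

[2] H. Lin, X. Ma and K. Wang, arXiv:2112.03176 (2021).

[3] V. A. Kulkarny and B. S. White, Phys. Fluids 25, 1770 (1982).

[4] B. S. White, SIAM J. Appl. Math. 44, 127 (1984).

[5] V. I. Klyatskin, Waves Random Media 3, 93 (1993).

[6] B. S. White and B. Fornberg, J. Fluid Mech. 355, 113 (1998).

[7] M. Mattheakis and G. P. Tsironis, arXiv:1704.01936 (2017), § 3.1.

[8] L. Kaplan, Phys. Rev. Lett. 89, 184103 (2002).

[9] J. J. Metzger, R. Fleischmann and T. Geisel, Phys. Rev. Lett. 105, 020601 (2010).

[10] B. Derrida and E. Gardner, J. Physique 45, 1283 (1984).

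[11] C. Sadel and H. Schulz-Baldes, arXiv:math-ph/0702051 (2007).

[12] K. Mallick and P.-E. Peyneau, arXiv:cond-mat/0608049 (2006).

[13] K. Gustavsson and B. Mehlig, arXiv:1204.6487 (2012).

[14] H. J. Kushner, *Approximation and Weak Convergence Methods for Random Processes* (MIT Press, 1984).

[15] R. H. Terwiel, Physica 74, 248 (1974).
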